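\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Induced subgraphs of hypercubes and\\ the number of vertices of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang proved that an induced subgraph of the $n$-dimensional cube on more than $2^{n-1}$ vertices has a vertex of degree at least $\sqrt n$. We show that it has at least $((1-o(1))\sqrt n)^{\sqrt n}$ such vertices, unless some vertex has degree $n-O(\sqrt n\log n)$. More precisely, for every bound $k\ge\sqrt n+3$ on the maximum degree, we determine the least possible number of these vertices up to a factor $(4+o(1))^{\sqrt n}$, and up to a factor $e^{o(\sqrt n)}$ for half of all integers $n$. We also give a counting theorem for every smaller degree.
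\end{abstract}

\section{Introduction}

We write $Q^n$ for the graph on $V=\{0,1\}^n$ whose edges join vectors at Hamming distance one, and identify a subset of $V$ with the subgraph it induces. For a graph $H$, let $\Delta(H)$ be its maximum degree and $N_t(H)$ the number of its vertices of degree at least $t$. Chung, F\"uredi, Graham and Seymour \cite{cfgs} found sets of $2^{n-1}+1$ vertices with maximum degree $\lceil\sqrt n\,\rceil$. Huang \cite{huang} proved that this cannot be improved: if $|H|>2^{n-1}$, then $N_{\sqrt n}(H)\ge1$.

The degree in Huang's theorem is optimal, so we ask how many vertices must reach it. One can be enough, as is seen by adding an odd vertex to all the even vertices. In that example the new vertex has degree $n$. Our main result shows that a vertex of almost full degree is the only way to avoid an enormous number of vertices of degree at least $\sqrt n$.

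\begin{theorem}\label{thm_main}
There is an absolute constant $C$ such that, as $n\to\infty$, every induced subgraph $H$ of $Q^n$ on more than $2^{n-1}$ vertices satisfies
$$N_{\sqrt n}(H)\ge\min\Big\{\big((1-o(1))\sqrt n\big)^{\sqrt n},\ \ n^{-C}\,2^{\,n-\sqrt n-\Delta(H)}\Big\}.$$
\end{theorem}

The first term is the smaller one whenever $\Delta(H)\le n-\sqrt n\log_2n$. At the other extreme, if $N_{\sqrt n}(H)$ is polynomial in $n$, then $\Delta(H)\ge n-\sqrt n-O(\log n)$. For smaller degrees we prove the following.

\begin{theorem}\label{thm_small}
There is an absolute constant $C$ such that, for every integer $t$ with $2\le t\le\sqrt n$, every induced subgraph $H$ of $Q^n$ on more than $2^{n-1}$ vertices satisfies
$$N_t(H)\ge n^{-1}\,2^{\,n-\max\{t^2,\,\Delta(H)\}-Ct}.$$
\end{theorem}

For instance, if $\Delta(H)\le n/4$, then at least $2^{(3/4-o(1))n}$ vertices have degree at least $\sqrt n/2$. All the terms in these bounds are needed.

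\begin{proposition}\label{prop_tight}
Let $n$ be large and let $k$ be an integer with $\sqrt n\le k\le n$. Each of the following holds for some $(2^{n-1}+1)$-vertex induced subgraph $H$ of $Q^n$ with $\Delta(H)\le k$.\\
(a) If $k\ge\sqrt n+3$, then $N_{\sqrt n}(H)\le((4+o(1))\sqrt n)^{\sqrt n}$. The constant $4$ can be replaced by $1$ if $n\le\lceil\sqrt n\,\rceil(\lceil\sqrt n\,\rceil-1)$.\\
(b) If $k\ge n-\sqrt n\log_2n$, then $N_{\sqrt n}(H)\le\max\{1,\,n^{O(1)}2^{n-\sqrt n-k}\}$.\\
(c) If $t$ is an integer with $2\le t\le\sqrt n$ and $k\ge\min\{t^2,\lceil n/(t-1)\rceil\}$, then $N_t(H)\le2^{n-\max\{t^2,k\}+O(t\log n)}$.
\end{proposition}

The extra condition in (a) holds for a set of integers $n$ of density $1/2$. The condition on $k$ in (c) holds for all $t$ once $k\ge2n^{2/3}$.

Huang used his theorem to settle the Sensitivity Conjecture of Nisan and Szegedy \cite{ns}. For a boolean function $f$, let $s(f,x)$ be the number of neighbors $y$ of $x$ with $f(y)\ne f(x)$, and let $s(f)=\max_xs(f,x)$. Suppose that $f$ has degree $d$ as a real multilinear polynomial, and fix the variables outside a monomial of degree $d$. As Gotsman and Linial \cite{gl} observed, the sum of $f$ and parity modulo $2$ then splits $Q^d$ into two unequal parts, and the degree of $x$ in its part is at most $s(f,x)$. Theorem \ref{thm_main} therefore has the following consequence.

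\begin{corollary}
If a boolean function $f$ has degree $d$ and $s(f)\le d-\sqrt d\log_2d$, then $s(f,x)\ge\sqrt d$ for at least $((1-o(1))\sqrt d)^{\sqrt d}$ inputs $x$.
\end{corollary}

Huang's theorem has been extended in several other ways. Mathews \cite{mathews} gave a weighted version, Alon and Zheng \cite{az} treated Cayley graphs of $\mathbb Z_2^n$, and Laplante, Naserasr and Sunny \cite{lns} obtained information on both parity classes. The closest work to ours is that of Liu, Lai, Mao and Yang \cite{llmy}, who study how large $|H|-2^{n-1}$ can be under a degree bound. When $\Delta(H)=(1+o(1))\sqrt n$, they show that the maximum is $2^nn^{-(1/2+o(1))\sqrt n}$, so the quantity $\sqrt n^{\sqrt n}$ also appears in their work. As far as we know, no earlier result gives more than one vertex of degree at least $\sqrt n$ when $|H|=2^{n-1}+1$.

\section{Proof of the main theorem}

The proof has two parts. Lemmas \ref{lem_cone}--\ref{lem_local} show that Huang's matrix can have a large eigenvalue on a set of bounded degree only if the set is large. (The analogous question for the unsigned cube was studied by Bollob\'as, Lee and Letzter \cite{bll}.) Lemmas \ref{lem_comp} and \ref{lem_decay} allow us to modify $H$ in a few places so that all degrees become $O(\sqrt n)$.

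Logarithms are natural unless a base is shown, all implied constants are absolute, and $a_+=\max\{a,0\}$. Let $x^i$ be $x$ with its $i$-th coordinate flipped; the edge $xx^i$ has \emph{direction} $i$. Let $A_i$ be the $V\times V$ matrix whose only nonzero entries are $(A_i)_{x,x^i}=(-1)^{x_1+\cdots+x_{i-1}}$. These matrices are symmetric, square to $I$ and anticommute. Hence, as in \cite{mathews}, the matrix $A(w)=\sum_iw_iA_i$ satisfies
\begin{equation}\label{eq_cliff}
A(w)^2=\|w\|^2I\qquad(w\in\mathbb R^n).
\end{equation}
For $R\subseteq[n]$ put $A(R)=\sum_{i\in R}A_i$. Then $A=A([n])$ is Huang's matrix. For $U\subseteq V$, let $\lambda(U)$ be the norm of the principal submatrix $A_U$. Since $Q^n$ is bipartite, it is also the largest eigenvalue. Huang \cite{huang} proved that
\begin{equation}\label{eq_huang}
\lambda(U)\le\Delta(U),\qquad\text{and}\qquad\lambda(U)=\sqrt n\ \text{ if }|U|>2^{n-1}.
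\end{equation}
We also use the edge-isoperimetric inequality \cite{harper,cfgs}: every nonempty $D\subseteq V$ spans at most $\frac12|D|\log_2|D|$ edges.

\begin{lemma}\label{lem_cone}
Let $U\subseteq V$, $R\subseteq[n]$, $c\in V$ and $d>0$. Suppose that every vertex of $U$ has at most $d$ neighbors in $U$ in the directions of $R$.\\
(a) If $R=[n]$ and all of $U$ is within distance $r$ of $c$, then $\lambda(U)^2\le dr$.\\
(b) Let $\psi$ be a vector supported on $U$ with $\|\psi\|\le1$ and $\sum_{x:\,x_i\ne c_i}\psi(x)^2\le p_i$ for all $i$. If $w\in[0,1]^n$ is supported on $R$, then
$$\langle\psi,A(w)\psi\rangle\le\sqrt d\,\Big(1+\sqrt{\textstyle\sum_iw_i^2p_i}\Big).$$
\end{lemma}

\begin{proof}
Identify each vertex with the set of coordinates in which it differs from $c$. For $x,x'\in U$, write $x\to x'$ if $x'=x\cup\{i\}$ with $i\in R\setminus x$. Write $x\prec y$ if $y$ can be reached from $x$ along one or more arrows. Fix $0<\beta\le1$ and put $q=\beta/d$. By downward induction on $|x|$, define
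$$P(x,y)=q^{|y|-|x|}P(y,y)\quad(x\prec y),\qquad P(x,x)=1-\sum_{y\succ x}P(x,y),$$
and let $P(x,y)=0$ otherwise. If $x\prec y$, then $x\to x'\preceq y$ for one of at most $d$ vertices $x'$, and $P(x,y)=qP(x',y)$. By induction, $\sum_{y\succ x}P(x,y)\le\beta$, so $P(x,\cdot)$ is a probability distribution. For $\beta<1$, the same induction shows that the mean of $|y|-|x|$ under it is at most $\beta(1+\frac{\beta}{1-\beta})=\frac\beta{1-\beta}$.

Whenever $x\to x'$, we have
$$\sum_y\sqrt{P(x,y)P(x',y)}=\sqrt q\sum_yP(x',y)=\sqrt q.$$
Put $\psi_y(x)=\sqrt{P(x,y)}\,\psi(x)$, so that $\sum_y\|\psi_y\|^2=\|\psi\|^2$. The vector $\psi_y$ is supported on subsets of $y$, so only directions in $y$ contribute to $\langle\psi_y,A(w)\psi_y\rangle$. By \eqref{eq_cliff},
$$\sqrt q\,\langle\psi,A(w)\psi\rangle=\sum_y\langle\psi_y,A(w)\psi_y\rangle\le\sum_y\Big(\sum_{i\in y}w_i^2\Big)^{1/2}\|\psi_y\|^2.$$
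Taking $\beta=1$ and $w=(1,\dots,1)$ gives (a). For (b), let $a=\sum_iw_i^2p_i$. By Cauchy--Schwarz, the square of the right side is at most
$$\sum_x\psi(x)^2\sum_yP(x,y)\sum_{i\in y}w_i^2\le a+\frac\beta{1-\beta}.$$
It remains to note that the infimum of $\frac a\beta+\frac1{1-\beta}$ over $0<\beta<1$ is $(1+\sqrt a)^2$.
\end{proof}

Let $h(p)=-p\log p-(1-p)\log(1-p)$.

\begin{lemma}\label{lem_marg}
In Lemma \ref{lem_cone}(b), suppose that all $p_i\le1/2$ and that $d$ exceeds a suitable absolute constant. Put $\ell=(1-d^{-1/2})\log(ed)$. Then
$$\langle\psi,A(R)\psi\rangle\le\sqrt d\,\Big(1+\sqrt{\ell^{-1}\textstyle\sum_{i\in R}h(p_i)}\Big).$$
\end{lemma}

\begin{proof}
Let $\Lambda=\log(ed)$ and $w_i=(\Lambda-1)/(\Lambda-1+dp_i)$ for $i\in R$. Apply Lemma \ref{lem_cone}(b) to $A(w)$ and \eqref{eq_cliff} to $A(R)-A(w)$. Since $(\sqrt a+\sqrt b)^2\le\frac\Lambda{\Lambda-1}a+\Lambda b$, we obtain
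$$\langle\psi,A(R)\psi\rangle-\sqrt d\le\Big(\sum_{i\in R}dp_iw_i^2\Big)^{1/2}+\Big(\sum_{i\in R}(1-w_i)^2\Big)^{1/2}\le\Big(\sum_{i\in R}\frac{\Lambda dp_i}{\Lambda-1+dp_i}\Big)^{1/2}.$$
So it suffices to show that $\Lambda dp/(\Lambda-1+dp)\le dh(p)/\ell$ for $0<p\le1/2$. If $p>d^{-1/2}$, the left side is at most $\Lambda$ and the right side is at least $\sqrt d\log d/(2\Lambda)$, which is larger for large $d$.

If $p\le d^{-1/2}$, write $dp=e^u$. Then
$$h(p)\ge(1-p)\,p\log(e/p)\ge(1-d^{-1/2})\,p\,(\Lambda-u).$$
It is thus enough that $(\Lambda-u)(\Lambda-1+e^u)\ge\Lambda^2$, that is, $\Lambda(e^u-1-u)\ge u(e^u-1)$. For $u\ge0$ we have $\Lambda\ge u+2$, and the inequality follows from $2e^u\ge2+2u+u^2$. For $u<0$ we use $\Lambda\ge2$. The function $2(e^u-1-u)-u(e^u-1)$ vanishes at $0$ and has derivative $e^u(1-u)-1\le0$, so it is nonnegative for $u<0$.
\end{proof}

\begin{lemma}\label{lem_size}
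Let $k\ge2$, let $U\ne\emptyset$ satisfy $\Delta(U)\le k$, and put $K=\lambda(U)^2/k$. Then
$$\log|U|\ge K\log k-O(\sqrt K\log^3k).$$
\end{lemma}

\begin{proof}
By \eqref{eq_huang} we have $K\le k$, so we may assume that $k$ is large. Let $\phi$ be a unit eigenvector of $A_U$ for $\lambda=\lambda(U)$, extended by zero to $V$. Let $X$ be a random vertex with distribution $\phi^2$, so that its entropy satisfies $\Ent(X)\le\log|U|$. For $0<\theta<1$, let $R$ contain each coordinate independently with probability $\theta$, and set
$$\mathcal H_\theta=\E_R\sum_{i\in R}\Ent\big(X_i\mid(X_j)_{j\notin R}\big).$$
Give the coordinates independent uniform labels in $[0,1]$ and apply the chain rule in decreasing order of the labels. This yields $\Ent(X)=\int_0^1\mathcal H_\theta\,\theta^{-1}\,d\theta$.

Fix $\theta$, and put $\sigma=\sqrt{(\log k)/k}$ and $d=(\theta+\sigma)k$. Call a vertex of $U$ \emph{bad} if it has more than $d$ neighbors in $U$ in the directions of $R$. By Hoeffding's inequality, each vertex is bad with probability at most $k^{-2}$. If $\phi'$ is $\phi$ with its bad entries replaced by zero, then $\E\|\phi-\phi'\|\le1/k$. Since $A(R)_U$ has norm at most $k$,
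$$\E\langle\phi',A(R)\phi'\rangle\ge\E\langle\phi,A(R)\phi\rangle-2=\theta\lambda-2.$$

The matrix $A(R)$ is block diagonal, with a block for each subcube $F$ obtained by fixing the coordinates outside $R$. When $\Pr[X\in F]>0$, apply Lemma \ref{lem_marg} to the restriction of $\phi'/\sqrt{\Pr[X\in F]}$ to $F$. Here we take $c_i$ to be the likelier value of $X_i$ given $X\in F$, and $p_i$ to be the conditional probability of the other value. Averaging over $F$ and $R$ and using concavity, we get $\theta\lambda-2\le\sqrt d\,(1+\sqrt{\mathcal H_\theta/\ell})$.

Let $a=\theta\lambda/\sqrt d$, so that $a^2=\theta^2K/(\theta+\sigma)\le\theta K$. Then $\mathcal H_\theta\ge\ell\,(a-2)_+^2\ge\log(ed)\,(a^2-4a-a^2d^{-1/2})$. Using $\theta k\le d\le2k$ and $K\le k$, we deduce that
$$\frac{\mathcal H_\theta}\theta\ge K\log(e\theta k)-\log(2ek)\Big(\frac{K\sigma}{\theta+\sigma}+5\sqrt{K/\theta}\Big).$$
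Integrate over $\theta$. The first term gives exactly $K\log k$. The rest is $O(\sqrt K\log^3k)$, because $K\sigma\le\sqrt{K\log k}$.
\end{proof}

The same bound holds for any subset whose removal lowers the eigenvalue even slightly.

\begin{lemma}\label{lem_local}
Let $2\le k\le n$, $\Delta(U)\le k$ and $K=\lambda(U)^2/k\ge1$. If $Y\subseteq U$ and $\lambda(U\setminus Y)\le(1-n^{-2})\lambda(U)$, then $\log|Y|\ge K\log k-O(\sqrt K\log^3n)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a unit eigenvector of $A_U$ for $\lambda=\lambda(U)$. Let $\phi_Y$ be its part on $Y$, and $\mu=\|\phi_Y\|^2$. Then
$$\lambda(U\setminus Y)\ge\langle\phi-\phi_Y,A(\phi-\phi_Y)\rangle=\lambda-2\lambda\mu+\langle\phi_Y,A\phi_Y\rangle\ge\lambda(1-3\mu),$$
so $\mu\ge1/(3n^2)$. Let $r=\lceil\sqrt K\,\rceil$, and let $W$ consist of the vertices within distance $r$ of $Y$ in the graph $U$. The vector $(A_W)^r\phi_W$ agrees with $\lambda^r\phi$ on $Y$, so $\lambda(W)^{2r}\ge\lambda^{2r}\mu$. Consequently
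$$K\ge\lambda(W)^2/k\ge K\mu^{1/r}\ge K-\sqrt K\log(3n^2).$$
Now apply Lemma \ref{lem_size} to $W$, and use $|W|\le(k+1)^r|Y|$.
\end{proof}

For the second part we need to look at a set and its complement together. An edge of $Q^n$ is \emph{sensitive} for $U$ if its ends are both in $U$ or both outside $U$. Let $s_U(x)$ be the number of sensitive edges at $x\in V$; for $x\in U$ this is its degree in $U$. Put
$$\Sigma_\tau(U)=\sum_{x\in V}(s_U(x)-\tau)_+.$$
Every $4$-cycle has an even number of sensitive edges. So if $xx^i$ is sensitive and $xx^j$ is not, then one of the other two edges of their $4$-cycle is sensitive. Summing over all such pairs $i,j$ gives
\begin{equation}\label{eq_sub}
\sum_{i=1}^ns_U(x^i)\ge s_U(x)\,(n-s_U(x)).
\end{equation}

\begin{lemma}\label{lem_comp}
Let $d$ be an integer with $1\le d<\sqrt n$. If $\Delta(U)\le d$ and $|U|=2^{n-1}-m$, then $\Sigma_{d+C_0}(U)\le2mn$, where $C_0=775$.
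\end{lemma}

\begin{proof}
Let $B=A_U$, and let $M$ be the submatrix of $A$ with rows in $U$ and columns in $V\setminus U$. We have $MM^T=nI-B^2$ and $\|B\|^2\le d^2\le n-1$. Hence $M$ has full row rank, and the orthogonal projection $\Pi=I-M^T(nI-B^2)^{-1}M$ onto its kernel has trace $2m$. Fix $x\notin U$ and let $\psi$ be the corresponding column of $M$. Since $\|\psi\|^2=n-s_U(x)$,
$$\Pi_{x,x}=\frac{s_U(x)}n-\sum_{j\ge1}\frac{\|B^j\psi\|^2}{n^{j+1}}.$$
The two paths of length two from $x$ to another vertex have opposite signs. Thus $B\psi$ has entries in $\{0,\pm1\}$, and $\|B\psi\|^2\le dn$. For $j\le4$, computing $B^j\psi$ involves only vertices within distance $5$ of $x$, so $\|B^j\psi\|^2\le(5d)^jn$ by Lemma \ref{lem_cone}(a). For $j>4$ we have $\|B^j\psi\|^2\le(n-1)^{j-4}\|B^4\psi\|^2$. The sum over $j$ is therefore at most
$$\frac dn+\Big(\frac{5d}n\Big)^2+\Big(\frac{5d}n\Big)^3+n\Big(\frac{5d}n\Big)^4\le\frac{d+C_0}n.$$
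As $\Pi_{x,x}\ge0$, we get $(s_U(x)-d-C_0)_+\le n\Pi_{x,x}$. Sum over $x\notin U$; the vertices of $U$ contribute nothing.
\end{proof}

For the rest of this section $n$ is large. We put
$$\tau_0=\lceil\sqrt n\,\rceil-1+C_0,\qquad\rho=\frac{\sqrt n}{2500\log_2n},\qquad
\gamma(\xi)=\begin{cases}\xi-1,&1\le\xi\le1.4,\\[2pt] 0.4+\frac1{1.4}-\frac1\xi,&1.4\le\xi\le20.\end{cases}$$
The function $\gamma$ is increasing and concave with slope at most $1$, and $1.06<\gamma(20)<1.07$. It follows, by checking the two ranges, that
\begin{equation}\label{eq_gamma}
\gamma(\xi)\ge\frac{\xi-1}{20},\qquad\frac1\xi+\gamma(\xi)\ge1+\frac{\gamma(\xi)^2}{20}.
\end{equation}

\begin{lemma}\label{lem_decay}
Suppose that $s_G(x)\le0.7n$ for all $x\in V$, and that $s_G(x)>\tau_0$ for at most $n^{\sqrt n}$ vertices. Let $\Phi(\tau)=\sum_x(s_G(x)-\tau)_+^2$. Then
$$\Phi(\tau)\le n^{O(1)}\rho^{-\gamma(\tau/\sqrt n)\sqrt n}\,\Phi(\tau_0)\qquad(\tau_0\le\tau\le20\sqrt n).$$
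\end{lemma}

\begin{proof}
Let $S=\{x:s_G(x)>\tau_0\}$. We bound the norm of its unsigned adjacency matrix as in \cite{hayes}. Every subset of $S$ has average degree at most $\sqrt n\log_2n$, so the edges of $S$ can be oriented with all out-degrees at most this number. The adjacency matrix is then $N+N^T$, where $N$ has row sums at most $\sqrt n\log_2n$ and column sums at most $n$. Its norm is therefore at most $2(n^{3/2}\log_2n)^{1/2}$.

Suppose that $\tau_0\le\sigma\le\tau\le20\sqrt n$ and
\begin{equation}\label{eq_step}
n(s-\sigma)-s^2\ge\frac n{25}(s-\tau)\quad\text{for all integers $s$ with }\tau<s\le0.7n.
\end{equation}
The function $u=(s_G-\sigma)_+$ is supported on $S$. By \eqref{eq_sub} and \eqref{eq_step}, $\sum_iu(x^i)\ge\frac n{25}(s_G(x)-\tau)$ whenever $s_G(x)>\tau$. Squaring, summing over these $x$ and using the norm bound, we find that $\Phi(\sigma)\ge\rho\,\Phi(\tau)$.

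We use two kinds of steps from $\tau$ to $\sigma$. If $\sigma=\tau-\tau^2/n$, then the left side of \eqref{eq_step} equals $(s-\tau)(n-s-\tau)$, so \eqref{eq_step} holds. If $\tau$ is an integer with $\tau+1\le1.4\sqrt n$ and $\sigma=\tau-1$, then the left side equals
$$(s-\tau-1)(n-s-\tau-1)+2n-(\tau+1)^2,$$
and \eqref{eq_step} holds because $2-1.4^2=1/25$.

Start from $\tau=\xi\sqrt n$. A step of the first kind increases $n/\tau$ by $1+O(n^{-1/2})$. So if $\xi>1.4$, we can take $(\frac1{1.4}-\frac1\xi)\sqrt n-O(1)$ of them before reaching $1.4\sqrt n$. We can then take $(\min\{\xi,1.4\}-1)\sqrt n-O(1)$ steps of the second kind before reaching $\tau_0$. Rounding down is harmless, as $\Phi$ is nonincreasing. Altogether we take $\gamma(\xi)\sqrt n-O(1)$ steps.
\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $Z$ be the set of vertices of degree at least $\sqrt n$ in $H$, and $z=|Z|$. We may assume that $z\le n^{\sqrt n/2}$. Lemma \ref{lem_comp}, with $d=\lceil\sqrt n\,\rceil-1$, gives $\Sigma_{\tau_0}(H\setminus Z)\le2nz$.

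Start with $G=H\setminus Z$. As long as some $x\in V$ has $s_G(x)>0.7n$, move $x$ into or out of $G$. This replaces $s_G(x)$ by $n-s_G(x)$, so the term of $x$ in $\Sigma_{\tau_0}(G)$ falls by at least $0.4n$. At most $0.3n$ other terms rise, each by one. Hence the process stops after at most $20z$ moves. For the final set $G$, let $D=G\triangle H$. Then $|D|\le21z$ and $\Sigma_{\tau_0}(G)\le2nz$. In particular $\Phi(\tau_0)\le2n^2z$, and Lemma \ref{lem_decay} gives
\begin{equation}\label{eq_tail}
\Phi(\tau)\le n^{O(1)}z\,\rho^{-\gamma(\tau/\sqrt n)\sqrt n}\qquad(\tau_0\le\tau\le20\sqrt n).
\end{equation}
Let $T=\lfloor20\sqrt n\rfloor$. Since $\gamma(20)>1.06$, we have $\Phi(T)<1$. So $s_G(x)\le T$ for every $x$.

\medskip\noindent\emph{Case 1: $|G|\le2^{n-1}$.} The set $D^+=H\setminus G$ has more than $|D|/2$ elements. A vertex $x\in D^+$ has $n-s_G(x)$ neighbors in $G$, and all but at most $\Delta(H)$ of them lie in $G\setminus H$. If $\bar s$ is the average of $s_G$ over $D^+$, then $D$ spans at least $|D^+|(n-\Delta(H)-\bar s)$ edges. By the edge-isoperimetric inequality,
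\begin{equation}\label{eq_diff}
2|D^+|>|D|\ge2^{\,n-\Delta(H)-\bar s}.
\end{equation}
Let $\tau\ge\tau_0$ be the least integer with $\Phi(\tau)\le|D^+|$. Then $\tau\le T$ and $\bar s\le\tau+1$. If $\tau>\tau_0$, then \eqref{eq_gamma}, \eqref{eq_tail} and $\rho\ge2^{20}$ give
$$|D^+|<\Phi(\tau-1)\le n^{O(1)}z\,2^{\sqrt n-\tau}.$$
If $\tau=\tau_0$, the same bound on $|D^+|$ follows from $|D|\le21z$. Together with \eqref{eq_diff}, it shows that $z\ge n^{-O(1)}2^{n-\sqrt n-\Delta(H)}$.

\medskip\noindent\emph{Case 2: $|G|>2^{n-1}$.} Let $G_j=\{x\in G:s_G(x)\le j\}$. By \eqref{eq_huang}, $\lambda(G_d)\le\sqrt{n-1}$ and $\lambda(G_T)=\sqrt n$. Since $(1-n^{-2})^T\sqrt n>\sqrt{n-1}$, there is a largest integer $k$ with $d<k\le T$ and
$$\lambda(G_{k-1})\le(1-n^{-2})\lambda(G_k),$$
and it satisfies $\lambda(G_k)^2>n-1$. Put $Y=G_k\setminus G_{k-1}$ and $\xi=k/\sqrt n\in[1,20]$. By Lemma \ref{lem_local},
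$$\log|Y|\ge\frac{\sqrt n}{2\xi}\log n-O(n^{1/4}\log^3n).$$
On the other hand,
$$|Y|\le n^{O(1)}z\,\rho^{-\gamma(\xi)\sqrt n}.$$
For $k>\tau_0$ this follows from $|Y|\le\Phi(k-1)$ and \eqref{eq_tail}. For $k\le\tau_0$ we have $\gamma(\xi)\sqrt n=O(1)$. Every vertex of $Y$ has degree at least $\sqrt n$ in $G$, so it lies in $Z$ or within distance one of $D$, and the bound follows again.

Now combine the two estimates, using \eqref{eq_gamma} and $\log\rho=\frac12\log n-O(\log\log n)$:
$$\frac{\log z}{\sqrt n}\ge\frac12\log n+\frac{\gamma(\xi)^2}{40}\log n-O(\gamma(\xi)\log\log n)-o(1).$$
The two middle terms have sum at least $-O((\log\log n)^2/\log n)$, whatever the value of $\gamma(\xi)$. Therefore $z\ge((1-o(1))\sqrt n)^{\sqrt n}$.
\end{proof}

\noindent\textbf{Remark.} The first three lemmas also describe the components of $H$. Let $|H|>2^{n-1}$ and $k=\Delta(H)\ge2$. Some component $U$ has $\lambda(U)=\sqrt n$. By Lemma \ref{lem_cone}(a), it fits in no Hamming ball of radius less than $n/k$. By Lemma \ref{lem_size}, it has at least $k^{n/k}\exp(-O(\sqrt{n/k}\,\log^3k))$ vertices.

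\section{Smaller degrees and tightness}

For Theorem \ref{thm_small} we need a different way of removing the vertices of large degree. The next proof glues solutions on facets, in the manner of the Reed--Muller testing argument in \cite{bkssz}. It also uses a translation argument that goes back to Simon \cite{simon}.

\begin{lemma}\label{lem_glue}
Let $\tau\ge1$ be an integer and $L=(\tau+4)^2$. If $U\subseteq V$ and $\Sigma_\tau(U)<2^{n-L}$, then there is $G\subseteq V$ with $s_G\le\tau$ everywhere and $|G\triangle U|\le\Sigma_\tau(U)$.
\end{lemma}

\begin{proof}
If $D=W\triangle W'$ is nonempty, then every edge leaving $D$ is sensitive for $W$ or for $W'$. So the edge-isoperimetric inequality gives
\begin{equation}\label{eq_two}
\sum_{x\in D}\big(s_W(x)+s_{W'}(x)\big)\ge|D|\,(n-\log_2|D|).
\end{equation}
Write $\Sigma=\Sigma_\tau(U)$ and use induction on $n$. If $n\le L$, then $\Sigma=0$ and we take $G=U$. Otherwise, for each $i$, let $F_i$ be one of the facets $\{x_i=0\}$ and $\{x_i=1\}$ that contributes at most $\Sigma/2$ to $\Sigma$. Induction gives $G_i\subseteq F_i$, which differs from $U\cap F_i$ in at most $\Sigma/2$ vertices and has at most $\tau$ sensitive edges at each vertex within $F_i$. The sets $G_i$ and $G_j$ agree on $F_i\cap F_j$, since otherwise \eqref{eq_two} in that subcube would give $2\tau\ge L-2$.

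Exactly one vertex $v$ lies in no $F_i$. Let $G$ agree with $G_i$ on every $F_i$, and put $v$ in or out of $G$ so that $s_G(v)\le n/2$. Then $s_G(x)\le\tau+1$ for $x\ne v$, and $s_G(v)\le2\tau+2$ by \eqref{eq_sub}. The facets $F_1,\dots,F_L$ cover all but $2^{n-L}$ vertices, so $D=G\triangle U$ satisfies $|D|\le L\,2^{n-L}$.

Suppose that $Y=\{x:s_G(x)>\tau\}$ is nonempty. For $x\in Y$, choose $\tau+1$ edges at $x$ that are sensitive for $G$. At most $(\tau+2)^2$ directions are sensitive at one of their $\tau+2$ ends. Translating these edges in any other direction $j$ keeps them sensitive, so $x^j\in Y$. Thus $Y$ has minimum degree at least $n-(\tau+2)^2$, and $|Y|\ge2^{n-(\tau+2)^2}$. However, each $x\in Y$ has $s_U(x)>\tau$, or lies in $D$, or is joined to $D$ by an edge sensitive for $G$. Hence
$$|Y|\le\Sigma+(2\tau+3)|D|\le(2\tau+4)L\,2^{n-L}<2^{n-(\tau+2)^2},$$
a contradiction. So $s_G\le\tau$ everywhere. Finally, \eqref{eq_two} gives $|D|(L-\log_2L)\le\Sigma+2\tau|D|$, and therefore $|D|\le\Sigma$.
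\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_small}]
Let $z=N_t(H)$, which is positive by Huang's theorem. Let $U$ be obtained from $H$ by deleting these $z$ vertices, and put $\tau=t-1+C_0$. By Lemma \ref{lem_comp}, $\Sigma_\tau(U)\le2nz$. We are done if $2nz\ge2^{n-(\tau+4)^2}$. Otherwise $\tau<\sqrt n$, and Lemma \ref{lem_glue} provides $G$ with $s_G\le\tau$ and $|G\triangle H|\le(2n+1)z$. Huang's theorem gives $|G|\le2^{n-1}$. The argument for \eqref{eq_diff} now shows that $|G\triangle H|\ge2^{n-\Delta(H)-\tau}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_tight}]
We use the construction of \cite{cfgs} with various block sizes. Let the blocks $B_1,\dots,B_a$ cover $[n]$, and suppose that each has an element lying in no other block. Put $f(x)=1$ if $x$ is identically one on some block, and $f(x)=0$ otherwise. By inclusion-exclusion, $\sum_x(-1)^{x_1+\cdots+x_n}f(x)=\pm1$. So $f(x)+x_1+\cdots+x_n$ modulo $2$ splits $V$ into parts of sizes $2^{n-1}\pm1$. Let $H$ be the larger part. The degree of $x\in H$ is $s(f,x)$. If $f(x)=0$, this is at most the number of blocks in which $x$ has exactly one zero. If $x$ is identically one on $B_j$, it is at most $|B_j|$.

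First let $t\ge2$, and take $a=\lceil n/(t-1)\rceil$ disjoint blocks, all of size $t-1$ except possibly a smaller last one. Then $\Delta(H)\le\max\{a,t-1\}$, and a vertex of degree at least $t$ has exactly one zero in each of $t$ blocks. For $t=\lceil\sqrt n\,\rceil$ we have $t\le a\le t+2$ and
$$N_t(H)\le\binom at\,t^t\,2^{(a-t)t}.$$
Since $a=t$ when $n\le t(t-1)$, this proves (a). For $t\le\sqrt n$ we have $N_t(H)\le\binom at\,t^t\,2^{n-(t-1)^2}$, which proves (c) when $k<t^2$.

For (c) with $k\ge t^2$, take $\lceil n/k\rceil\le k$ blocks of size $k$, disjoint except that the last two may overlap. Then $\Delta(H)\le k$, and at most $\lceil n/k\rceil(k+1)2^{n-k}$ vertices are not isolated.

For (b), let $t=\lceil\sqrt n\,\rceil$ and $|B_1|=k$. Partition the other $n-k\le\sqrt n\log_2n$ coordinates into at most $t-2$ blocks of size at most $t-1$. If $n-k\le t-2$, we make all these blocks singletons. Otherwise we can make $t-O(\log n)$ of them singletons. A vertex of degree at least $t$ is identically one on $B_1$ and zero on every singleton block, which gives the bound.
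\end{proof}

\section{Concluding Remarks}

We have determined how many vertices of degree at least $\sqrt n$ are forced in a majority of the cube, apart from lower-order factors. The following questions remain open.

\begin{itemize}
\item Let $t=\lceil\sqrt n\,\rceil$ and $\sqrt n+3\le k\le n/2$. If $n\le t(t-1)$, the minimum of $N_{\sqrt n}(H)$ under the condition $\Delta(H)\le k$ is $((1+o(1))\sqrt n)^{\sqrt n}$. For the other $n$ we do not know the constant in the base. Our construction gives $2$ for $t(t-1)<n<t^2$ and $4$ for $n=t^2$, while our lower bound gives $1$. Is the construction asymptotically optimal?

\item When $n=t(t-1)$, is the minimum exactly $(t-1)^t$ for large $t$?

\item Proposition \ref{prop_tight}(c) leaves out the range $k<\min\{t^2,\lceil n/(t-1)\rceil\}$. There the minimum of $N_t(H)$ lies between $2^{n-t^2-O(t)}/n$ and $O(n2^{n-k})$. Which bound is closer to the truth?
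\end{itemize}

\end{document}
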